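# Stable matching under arbitrary constraints costs a logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study many-to-one matching in which each hospital has an arbitrary downward-closed constraint. The known guarantees of approximate stability come from online packing. They are linear in the number $n$ of doctors, even when hospitals only count their doctors. We prove that the true threshold is $\Theta(\log n)$ whenever hospitals agree on the doctors' additive values. The upper bound is a polynomial-time reduction to *offline* packing. For arbitrary subadditive utilities, we show that an $O(\log n)$-stable lottery always exists. For submodular and XOS utilities, some deterministic matching is $O(\log n)$-stable up to one doctor. Neither of the last two bounds can be replaced by a constant.

## 1. Introduction

### Model

There is a set $D$ of $n\ge2$ doctors, and there are $m$ hospitals. Each doctor strictly ranks her acceptable hospitals, followed by being unmatched. Hospital $h$ has a monotone utility $u_h$ with $u_h(\emptyset)=0$. It also has a nonempty downward-closed family of *feasible* sets, which we may take to contain only doctors who find $h$ acceptable. A *matching* $\mu$ gives the hospitals disjoint feasible sets $\mu(h)$. Put

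$$\mathrm{OPT}_h(X)=\max\{u_h(S):S\subseteq X\text{ feasible for }h\},\qquad V_h(\mu)=\{d:h\succeq_d\mu(d)\}.$$

As in Kawase and Iwasaki [1], $\mu$ is **$\alpha$-stable** if

$$\mathrm{OPT}_h(V_h(\mu))\le\alpha\,u_h(\mu(h))\quad\text{for every }h.$$

A market has **common values** if there are weights $w_d>0$ such that $u_h(S)=w(S)=\sum_{d\in S}w_d$ for all $h$. An example is admission by a common exam score. The case $w\equiv1$ is that of *cardinality utilities*.

### Previous results

Kawase and Iwasaki showed that an $\alpha$-competitive online packing algorithm with cancellation yields an $\alpha$-stable matching. They obtained the following upper / lower bounds. In the knapsack row, no doctor uses more than a $1-\epsilon$ fraction of any resource.

| Constraint | Cardinality | Additive | Submodular |
|---|---|---|---|
| Capacity | $1$ / $1$ | $1$ / $1$ | $4$ / $1.28$ |
| $k\ge 2$ matroids | $k$ / $2$ | $(\sqrt k+\sqrt{k-1})^2$ / $k$ | $4k$ / $k$ |
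| $\rho\ge2$ knapsacks | $\rho$ / $2$ | $\frac\rho\epsilon$ / $\frac\rho{2\epsilon}$ | $O(\frac\rho{\epsilon^2})$ / $\frac\rho{2\epsilon}$ |

The online algorithm of [2] improves the entry $4$ to about $3.38$. I know of no other improvements. Other approaches to nonexistence modify capacities [3, 4] or pass to large economies [5].

For arbitrary constraints, online packing cannot beat $n/2$, even with cardinality utilities. To see this, split the doctors into two equal groups and call a set feasible if it lies in one group. The adversary always sends a doctor from the group that the algorithm is not holding. With hospital-specific additive utilities, $\alpha$-stable matchings can actually fail to exist for every $\alpha<n/2$ [1].

### New results

A *$\beta$-oracle* for $h$ takes a set $X$ and returns a feasible $S\subseteq X$ with $\beta u_h(S)\ge\mathrm{OPT}_h(X)$.

**Theorem 1 (main theorem).**

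(a) *Every common-value market with arbitrary downward-closed constraints has an $O(\log n)$-stable matching. Given rational weights and $\beta$-oracles, a deterministic polynomial-time algorithm finds an $O(\beta\log n)$-stable matching.*

(b) *For every $k\ge1$, there is a market with cardinality utilities and $n=4^k$ doctors that has no $\alpha$-stable matching for any $\alpha<k$.*

Theorem 1 uses exactly the feasibility and stability notions of [1]. Dependence on $\beta$ is unavoidable, since a one-hospital market is an offline packing problem. Part (a) also gives $O(\gamma\log n)$-stability whenever $\lambda_hw(S)\le u_h(S)\le\gamma\lambda_hw(S)$ on feasible sets, for some scale factors $\lambda_h$. The construction in (b) raises the two cardinality lower bounds in the table to $\lfloor\sqrt k\rfloor$ and, for small $\epsilon$, to the exact value $\rho$.

Without common values, the linear barrier disappears if we allow either a lottery or an error of one doctor. Let $u_h^{\max}=\max_du_h(\{d\})$. A utility is *XOS* if it is a maximum of nonnegative additive functions. Monotone submodular functions are XOS, and XOS functions are subadditive.

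**Theorem 2.** *Let the utilities be subadditive and the constraints arbitrary. Put $R=2\lceil3\ln(3n)\rceil$. There are matchings $\mu_1,\dots,\mu_R$ such that, with $V_h=\bigcup_tV_h(\mu_t)$,*

$$\mathrm{OPT}_h(V_h)\le2\sum_{t=1}^Ru_h(\mu_t(h))\quad\text{for every }h.$$

*If $u_h$ is XOS, then also $\mathrm{OPT}_h(V_h)\le2R\,\big(u_h(\mu_t(h))+u_h^{\max}\big)$ for every $t$.*

Thus the uniform lottery over these matchings is $2R$-stable in expectation, even if a hospital chooses its blocking coalition after seeing the outcome.

**Theorem 3.** *For infinitely many $m$, there is a market with $m$ hospitals and additive utilities in which every matching satisfies*

$$\sum_h\mathrm{OPT}_h(V_h(\mu))>\frac{\log_2m}{520}\sum_h\big(u_h(\mu(h))+u_h^{\max}\big).$$

Hence no universal constant is possible, either up to one doctor or, by taking expectations, for lotteries.

The last result closes the asymptotic gap in the submodular column of the table.

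**Theorem 4.** *For submodular utilities given by value oracles, one can find in polynomial time a $(1+\rho/\epsilon)$-stable matching under $\rho$ knapsack constraints, and a $2$-stable matching under capacity constraints.*

I have not optimized the constants in Theorems 1(a), 2 and 3.

## 2. Proof of Theorem 1(a)

We repeatedly settle a constant fraction of the doctors, in the spirit of iterated rounding for committee selection [6]. A hospital cannot combine sets obtained at different times, so it must dismiss its old doctors when it takes new ones. The following lemma controls these dismissals.

**Settlement Lemma.** *Let $P$ be a nonempty set of doctors, each of weight at least $w(P)/(2n)$. Let $b_h\ge0$ be given for each hospital. In polynomial time one can find $Q\subseteq P$ and a matching $\nu$ of $Q$, possibly leaving some of $Q$ unmatched, such that:*

- **(S1)** $w(Q)\ge w(P)/3076$;
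- **(S2)** *each $\nu(h)$ is empty or has weight greater than $2b_h$;*
- **(S3)** $\mathrm{OPT}_h(\{d\in Q:h\succ_d\nu(d)\})\le64\beta\max\{b_h,w(\nu(h))\}$ *for every $h$.*

### 2.1 The lemma implies the theorem

Start with the empty matching $\mu$ and put all doctors in a *pool*. Let $W_\ell$ be the weight of the pool at the start of stage $\ell$. Let $P$ consist of its members of weight at least $W_\ell/(2n)$, so that $w(P)\ge W_\ell/2$.

Apply the lemma with $b_h=w(\mu(h))$ and remove $Q$ from the pool. Every hospital with $\nu(h)\neq\emptyset$ replaces $\mu(h)$ by $\nu(h)$ and returns its old doctors to the pool.

By (S2), the returned weight is at most $w(Q)/2$. Therefore

$$W_{\ell+1}\le(1-\kappa)W_\ell,\qquad\kappa=1/12304.$$

So the pool is empty after $O(\log(w(D)/\min_dw_d))$ stages. After each stage, hospital $h$ holds weight $\max\{b_h,w(\nu(h))\}$, so its utility never decreases.

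Let $\mu$ be the final matching. Fix $h$, put $y=w(\mu(h))$, and let $T\subseteq V_h(\mu)$ be feasible for $h$. Let $T_\ell$ consist of the doctors in $T\setminus\mu(h)$ who left the pool for the last time in stage $\ell$. They strictly prefer $h$ to their assignment in that stage. By (S3),

$$w(T_\ell)\le\min\{64\beta y,\;W_\ell\}.$$

If every $T_\ell$ is empty, then $w(T)\le y$. Otherwise, let $\ell_0$ be the first index with $T_{\ell_0}\ne\emptyset$. Each member of $T_{\ell_0}$ weighs at least $W_{\ell_0}/(2n)$, so $W_{\ell_0}/(2n)\le64\beta y$. With $J=\lceil\kappa^{-1}\ln(2n/\kappa)\rceil$,

$$\sum_{\ell\ge\ell_0+J}W_\ell\le\kappa^{-1}e^{-\kappa J}W_{\ell_0}\le64\beta y.$$

Hence $w(T)\le(1+64\beta(J+1))\,y=O(\beta\log n)\,y$, as required.

We now prove the lemma in three steps.

### 2.2 Step 1: choosing cutoffs

Calling an oracle on $\{d\}$ tests whether $\{d\}$ is feasible. We may therefore assume that an oracle's answer on $X$ is at least as heavy as every feasible singleton in $X$.

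Say that a number $t$ **bounds $X$ for $h$** if $\mathrm{OPT}_h(X)\le\beta t$ and every feasible singleton in $X$ has weight at most $t$. The weight of an answer on $X$ bounds every subset of $X$.

Let doctor $d$ have $m_d$ acceptable hospitals. Let $r_d(h)$ be the rank of $h$ in her list, with $1$ the best and $r_d(h)=\infty$ if $h$ is unacceptable. Being unmatched has rank $m_d+1$. For *cutoffs* $c(d)\in\{1,\dots,m_d+1\}$, put

$$A_h(c)=\{d\in P:r_d(h)<c(d)\}.$$

Start with $c\equiv1$ and run $8m$ epochs. Epoch $e$ has two parts.

1. Go through the hospitals $48$ times. On its turn, $h$ calls its oracle on $A_h(c)$. If the answer $B$ has $w(B)>64b_h$, record $(h,B)$ as a **bid** and decrease $c(d)$ by one for each $d\in B$.
2. Record the current cutoffs as $c^e$. Then increase by one every cutoff with $c(d)\le m_d$.

Bids are counted with multiplicity. A cutoff decreases no more often than it increases, so

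$$\sum_{\text{bids }(h,B)}w(B)\le8m\,w(P).\tag{1}$$

Let $t_h^e$ be the smallest weight of an answer received by $h$ in epoch $e$. Cutoffs only decrease during part 1, so $t_h^e$ bounds $A_h(c^e)$ for $h$.

Given a vector $t=(t_h)$, call $h$ **active** if $t_h>64b_h$. Let $\Phi(t)$ be the sum of $t_h$ over active hospitals. A hospital that is active for $t^e$ made $48$ bids in epoch $e$, each of weight at least $t_h^e$. By (1), the average of $12\Phi(t^e)$ over the epochs is at most $w(P)/4$.

Call $d$ **exceptional** in epoch $e$ if at most $2m$ epochs $e'$ satisfy $c^{e'}(d)\le c^e(d)$. Each doctor is exceptional in at most $2m$ epochs, as one sees by considering the exceptional epoch with the largest cutoff. So the average weight of the set $Z^e$ of exceptional doctors is at most $w(P)/4$.

We can therefore fix an epoch $e$ with

$$w(Z^e)+12\Phi(t^e)\le w(P)/2.\tag{2}$$

From now on, write $c=c^e$ and $A_h=A_h(c)$.

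**Covering property.** *If $d\in P\setminus Z^e$ and $c(d)\le m_d$, then at least $m$ bids $(h,B)$ have $d\in B$ and $r_d(h)\le c(d)$.*

Indeed, more than $2m$ epochs end with her cutoff moving from some $q\le c(d)$ to $q+1$. For each $q$, the moves $q\to q+1$ and $q+1\to q$ alternate. So there are at least $2m-c(d)\ge m$ moves $q+1\to q$ with $q\le c(d)$. Each is caused by a different bid containing $d$, from a hospital of rank at most $q$.

### 2.3 Step 2: satisfying every hospital after deleting half the weight

We find a set $Z$ with $Z^e\subseteq Z\subseteq P$, numbers $t_h$, and disjoint feasible sets $M_h\subseteq A_h\setminus Z$ such that:

- **(A1)** $w(Z)\le w(P)/2$;
- **(A2)** $t_h$ bounds $A_h\setminus Z$ for $h$;
- **(A3)** $w(M_h)\ge t_h/4$ for active $h$, and $M_h=\emptyset$ for the other hospitals.

The procedure is inspired by push–relabel algorithms and by local search for max-min allocation [7, 8]. When hospitals compete too hard for a set of doctors, we delete that set and charge its weight to the resulting drop in $\Phi$.

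Initially $Z=Z^e$ and $t=t^e$. A *run* starts with all $M_h$ empty, all doctors at *level* $0$, and all hospitals at *height* $0$. Let $L_j$ be the current set of doctors of level at least $j$. While some active $h$ has $w(M_h)<t_h/4$, do the following.

1. **Search.** Hospital $h$ releases $M_h$. For $j=1,2,\dots$, it calls its oracle on $A_h\setminus(Z\cup L_j)$. It stops after the first call for which the answer has weight at least $t_h/2$ or $L_j$ is empty. If this last answer has weight below $t_h/2$, replace $t_h$ by that weight and start a new run.

2. **Grab.** Otherwise, let $M_h$ be an inclusion-minimal subset of the answer with weight at least $t_h/2$. Remove its members from all other sets $M_g$. Set their levels, and the height of $h$, to $j$.

3. **Delete.** For $i\ge1$, let $G_i$ be the set of hospitals of height greater than $i$. Suppose some nonempty $G_i$ satisfies
$$w(L_i)\le6\sum_{g\in G_i}t_g.$$
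Then add $L_i$ to $Z$. For each $g\in G_i$, replace $t_g$ by the weight of the $i$th answer in its latest search. Start a new run.

**Invariants.** A grab strictly raises the level of every doctor taken, so the sets $L_i$ only grow during a run. In a deletion, the answer that defines the new $t_g$ was therefore computed on a superset of the new $A_g\setminus Z$. This preserves (A2), and so does a restart after a search.

That answer had weight below $t_g/2$. So a deletion decreases $\Phi$ by at least $\frac12\sum_{g\in G_i}t_g\ge w(L_i)/12$. Since $\Phi$ never increases, (2) gives (A1).

Every grabbed set has weight at most $t_h$. For a singleton this follows from (A2), and for a larger set it follows from minimality.

**Termination.** Every restart at least halves some positive $t_h$. Each $t_h$ is either zero or lies in $[w(P)/(2n),w(P)]$. So there are $O(m\log n)$ runs.

To bound the length of a run, we show that whenever the deletion test fails,

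$$w(L_{i+1})\le w(L_i)/3\qquad\text{for all }i\ge1.\tag{3}$$

Use downward induction on $i$, starting where $L_{i+1}$ is empty. Each doctor in $L_{i+1}$ was last taken in a grab of height at least $i+1$. She is either still held from that grab or was released from it.

Those still held belong to hospitals in $G_i$. Their weight is at most $\sum_{g\in G_i}t_g\le w(L_i)/6$.

A hospital $g$ releases the remainder of a grab only when weight less than $t_g/4$ is left, out of at least $t_g/2$. So the weight released from a grab is at most the weight taken from it by other hospitals. Taking a doctor from a grab of height at least $i+1$ raises her from a level at least $i+1$. The total weight released from such grabs is therefore at most

$$\sum_dw_d\max\{0,\mathrm{level}(d)-i-1\}=\sum_{j\ge i+2}w(L_j)\le\tfrac12w(L_{i+1}),$$

where the last inequality uses the induction hypothesis. Thus $w(L_{i+1})\le w(L_i)/6+w(L_{i+1})/2$, which is (3).

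Every doctor weighs at least $w(P)/(2n)$, so (3) bounds all levels by $1+\log_3(2n)$. Each run therefore has $O(n\log n)$ grabs. When the last run ends, (A3) holds.

### 2.4 Step 3: settling enough doctors

For a bid $(h,B)$ from Step 1, put

$$B^\circ=\{d\in B\setminus Z:r_d(h)\le c(d)\}.$$

Let $U$ denote the current union of the sets $M_h$. While some bid satisfies

$$w(B^\circ\setminus U)>2\max\{b_h,w(M_h)\},$$

replace $M_h$ by $B^\circ\setminus U$. The sets remain feasible and disjoint. Each replacement makes $M_h$ nonempty or more than doubles its weight, so there are $O(m\log n)$ replacements. Finally, set

$$\nu(h)=M_h,\qquad Q=U\cup\{d\in P\setminus Z:c(d)=m_d+1\}.$$

Property (S2) follows from (A3) and the replacement rule.

Every $d\in Q$ lies outside $Z$ and has an assignment of rank at most $c(d)$. If she strictly prefers $h$, then $d\in A_h\setminus Z$. So the left side of (S3) is at most $\beta t_h\le\beta\max\{64b_h,4w(M_h)\}$. This proves (S3).

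For (S1), the covering property puts every doctor of $P\setminus(Z\cup Q)$ in $B^\circ\setminus U$ for at least $m$ bids. Each bid has $2b_h<w(B)/32$, and each hospital made at most $384m$ bids. By (A1), the stopping condition and (1),

$$m\Big(\frac{w(P)}2-w(Q)\Big)\le\sum_{\text{bids }(h,B)}\big(2b_h+2w(M_h)\big)\le\frac{m\,w(P)}4+768m\,w(Q).$$

Hence $w(Q)\ge w(P)/3076$. This proves the lemma and Theorem 1(a). ∎

## 3. Proof of Theorem 1(b)

**The market.** Take $2^k$ copies of the complete binary tree of height $k$. The $4^k$ leaves are the doctors. Every internal node of every copy is a hospital of capacity one.

There are $2^{k-1}$ further hospitals, called *observers*, which are shared by all copies. There is one observer $\pi$ for each position of a height-one node in the tree. The *label* $\lambda_\pi(d)\in\{1,\dots,k\}$ is the height of the lowest common ancestor of $d$ and position $\pi$ in $d$'s copy. A set is feasible for $\pi$ if its members lie in one copy and have distinct labels.

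Doctor $d$ lists her ancestors from lowest to highest. She inserts each observer $\pi$ after her ancestor of height $\lambda_\pi(d)$ and before the next ancestor, if there is one. Observers in the same gap are ordered arbitrarily. All utilities are cardinality utilities.

Let $\mu$ be $\alpha$-stable. Say that $d$ *reaches* an ancestor $v$ if $v\succeq_d\mu(d)$, and *passes* it if $v\succ_d\mu(d)$.

**Each observer hires at most one doctor.** A node that someone passes must be occupied, since otherwise it blocks. A doctor who reaches a node of height at least two passes one of its children. By induction on height, at most two doctors reach each node and at most one passes it. Moreover, a node can be passed only if two doctors reach it.

Suppose $\pi$ hires a doctor of label $i$. She is the unique doctor who passes her ancestor $v$ of height $i$, and she does not reach its parent. So at most one doctor reaches that parent, and nobody passes it. By induction, nobody passes any higher ancestor of $v$. Hence $\pi$ hires no doctor of larger label from this copy. Feasibility now gives $|\mu(\pi)|\le1$.

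**Some observer can recruit $k$ doctors.** There are more copies than observers, so in some copy no doctor is hired by an observer. In that copy, induction shows that exactly two doctors reach each node and exactly one passes it.

Let $v_k$ be the root of this copy. Given $v_i$, let $d_i$ be the doctor who passes it. For $i\ge2$, let $v_{i-1}$ be the child of $v_i$ that is not an ancestor of $d_i$. Let $\pi$ be the position of $v_1$.

Then $\lambda_\pi(d_i)=i$. Doctor $d_i$ passes $v_i$ and is not hired by an observer, so she prefers $\pi$ to her assignment. Thus $\{d_1,\dots,d_k\}\subseteq V_\pi(\mu)$ is feasible for $\pi$, and $\alpha\ge k$. ∎

**Representing the constraints.** An observer's constraint is an intersection of $k^2$ partition matroids. Index the copies by $\tau\in\{0,1\}^k$. For each coordinate $b$ and each $s\in\mathbb Z_k$, allow at most one doctor for each value of $\lambda_\pi(d)+s\tau_b\pmod k$. Two doctors conflict in one of these matroids exactly when they have equal labels or lie in different copies.

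The constraint is also a $k$-dimensional knapsack. Index the copies by $\tau=1,\dots,2^k$ and put $\delta=1/(4k)$. A doctor of label $i$ in copy $\tau$ has size $1-k\delta^\tau$ in dimension $i$, and size $\delta^\tau$ in every other dimension. Doctors with distinct labels in one copy fit together. Two doctors with the same label do not. Two doctors from copies $\tau'<\tau$ overfill the dimension given by the label of the second. So the factor $\rho$ of [1] for cardinality utilities is exactly optimal when $\epsilon$ is small enough.

## 4. Proof of Theorem 2

Like Nguyen and Vohra [3], we round a solution given by Scarf's lemma. We first give each doctor a logarithmic capacity, so that every doctor who is in full demand still has an offer after rounding.

**Scarf's lemma** ([9], in the form of [4, Lemma 2.7]). *Let $A$ be a nonnegative matrix with no zero column, and let $q$ be a positive vector. Suppose each row strictly orders the columns in which it is positive. Then there is $x\ge0$ with $Ax\le q$ that dominates every column $j$ in some row $i$. This means that $A_{ij}>0$, that $(Ax)_i=q_i$, and that row $i$ weakly prefers to $j$ every column $j'$ with $A_{ij'}x_{j'}>0$.*

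**Offers.** Put $B=R/2$. Use a row of capacity $1$ for each hospital and a row of capacity $B$ for each doctor. For each $h$ and each feasible $S$, including $S=\emptyset$, use a column $(h,S)$ with ones in the rows of $h$ and of the members of $S$. Hospitals order columns by utility, and doctors order them by hospital. Break ties arbitrarily.

Let $x$ be given by the lemma. Column $(h,\emptyset)$ can be dominated only in row $h$, so $\sum_Sx_{h,S}=1$. Independently for each $h$, draw a set $S_h$ from this distribution, and say that $h$ makes an *offer* to each of its members.

By Chernoff's bound, a doctor receives more than $R=2B$ offers with probability at most $e^{-B/3}\le1/(3n)$. A doctor whose row is tight receives no offer with probability at most $e^{-B}\le1/(3n)$. Fix an outcome in which none of these events occurs.

**The matchings.** We use the grouping device of Shmoys and Tardos [10]. If $u_h$ is XOS, choose a nonnegative additive $a_h\le u_h$ with $a_h(S_h)=u_h(S_h)$, and sort $S_h$ by decreasing $a_h$. Otherwise order $S_h$ arbitrarily. Cut $S_h$ into consecutive groups of size $R$, the last possibly smaller.

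The bipartite incidence graph of doctors and groups has maximum degree at most $R$. By König's theorem, it has a proper edge colouring with $R$ colours. In $\mu_t$, a doctor with an edge of colour $t$ goes to the corresponding hospital. Every other doctor who has an offer accepts an arbitrary one.

Then $\mu_t(h)\subseteq S_h$, so $\mu_t$ is a matching. The sets $\mu_t(h)$ cover $S_h$, so subadditivity gives

$$u_h(S_h)\le\sum_tu_h(\mu_t(h)).\tag{4}$$

In the XOS case, $\mu_t(h)$ contains a doctor from each full group. Her $a_h$-value is at least $1/R$ times the value of the next group. The first group has value at most $Ru_h^{\max}$. Therefore

$$u_h(S_h)\le R\big(u_h(\mu_t(h))+u_h^{\max}\big).\tag{5}$$

**Stability.** Let $T\subseteq V_h$ be feasible and put $T'=T\setminus S_h$. Consider a doctor $d\in T'$ whose row is tight. She is matched in every $\mu_t$, but never to $h$. Since $d\in V_h$, she has an offer from a hospital $g\prec_dh$. As $x_{g,S_g}>0$, column $(h,T')$ is not dominated in row $d$.

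So $(h,T')$ is dominated in row $h$, which gives $u_h(T')\le u_h(S_h)$. Hence $u_h(T)\le2u_h(S_h)$, and (4) and (5) finish the proof. ∎

## 5. Proof of Theorem 3

We construct constraints with two properties. Every hospital can hire about a quarter of the value of any set of doctors. Yet no choice of feasible sets covers all the doctors, and those left over are very valuable.

We use a theorem of Anbalagan, Huang, Lovett, Norin, Vetta and Wu [11]: *for all $k$ and $l$, there is a finite digraph with no directed cycle of length less than $k$ in which every set of at most $l$ vertices has a common in-neighbour.*

### The market

Fix a positive integer $a$ and put

$$q=32a,\qquad M=4^q,\qquad m=aM,\qquad\eta=\frac{2^{-m}}{8m}.$$

Take a loopless digraph on a vertex set $X$ with no directed cycle of length at most $m$, in which every set of at most $m/\eta^2$ vertices has a common in-neighbour.

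The doctors are all pairs $(\sigma,\omega)$, where $\sigma$ is an ordering of the $m$ hospitals and $\omega\in\{0,1\}^X$. The doctor's preference list is $\sigma$. Divide it into $M$ consecutive blocks of size $a$, and let $\ell_h\in\{1,\dots,M\}$ be the number of the block containing $h$. Probabilities and expectations refer to a uniformly random doctor. Define the additive utility

$$u_h(Y)=\mathbb E[2^{\ell_h}\mathbf 1_Y].$$

For $J\subseteq X$, write $Y_J=\mathbb E[\mathbf 1_Y\mid\sigma,\omega|_J]$. A **plan** for $h$ consists of an integer $i$, a set $Y$ of doctors, a set $J\subseteq X$ and a vertex $x$ such that:

- **(P1)** $\ell_h>i$ on $Y$, and $u_h(Y)\le2^{i+2}$;
- **(P2)** $x$ has an arc to every vertex of $J$;
- **(P3)** $\mathbb E|Y_{J\cup K}-Y_J|\le\eta$ for every $K\subseteq X$ with $|K|\le m$.

A set is feasible for $h$ if it is contained in $Y\cap\{\omega_x=1\}$ for some plan.

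**Claim A.** *Every set $A$ of doctors satisfies $\mathrm{OPT}_h(A)\ge u_h(A)/4-2^M\eta$.*

*Proof.* Assume $A\neq\emptyset$. Choose $i$ with $2^{i+1}\le u_h(A)<2^{i+2}$, and put $Y=A\cap\{\ell_h>i\}$. The discarded value is at most $2^i$. So $u_h(Y)\ge u_h(A)/2$, and (P1) holds.

We find $J$ by the standard energy-increment argument, starting from $J=\emptyset$. If (P3) fails for some $K$, replace $J$ by $J\cup K$. This increases $\mathbb E[Y_J^2]\in[0,1]$ by $\mathbb E[(Y_{J\cup K}-Y_J)^2]>\eta^2$. So we reach (P3) with $|J|\le m/\eta^2$.

Choose $x$ as in (P2). Since $x\notin J$,

$$u_h(Y\cap\{\omega_x=1\})=\mathbb E[2^{\ell_h}\omega_xY_{J\cup\{x\}}]\ge\mathbb E[2^{\ell_h}\omega_xY_J]-2^M\eta=\tfrac12u_h(Y)-2^M\eta.\qquad\square$$

**Claim B.** *Every matching leaves at least a $2^{-M/2-2}$ fraction of the doctors unmatched.*

*Proof.* Choose a plan $(i_h,Y^h,J_h,x_h)$ for each set $\mu(h)$. We can order the hospitals so that $g$ precedes $h$ whenever $x_g\in J_h$. Indeed, by (P2), a cycle in this relation would give a closed directed walk of length at most $m$.

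Split this order into $q$ consecutive segments of equal size. Let $s(h)\in\{1,\dots,q\}$ be the segment containing $h$, and put $k_s=2^{s+1}q$. Our parameters satisfy

$$k_q\le M/2,\qquad2^{1-k_1}\le1/(8m).$$

Call $h$ *dangerous* for $\sigma$ if $i_h<\ell_h\le i_h+2k_{s(h)}$. Call $\sigma$ *good* if each segment $s$ has fewer than $k_s/2$ dangerous hospitals.

Fix $s$ and put $p=k_s/2$. A hospital in segment $s$ is dangerous in at most $4ap$ positions of $\sigma$. So the probability that the segment has at least $p$ dangerous hospitals is at most

$$\binom{m/q}{p}\frac{(4ap)^p}{m(m-1)\cdots(m-p+1)}\le\frac{(p/8)^p}{p!}\le2^{-p}.$$

Summing over $s$ gives $\Pr(\sigma\text{ is good})\ge1/2$.

Let $Z=Z(\sigma)=\{x_g:g\text{ is dangerous for }\sigma\}$. Define a measure $\Pr^*$ by drawing $\sigma$ uniformly and then drawing $\omega$ uniformly subject to $\omega|_Z=0$. Its density is

$$\psi=2^{|Z|}\,\mathbf 1[\omega|_Z=0]\le2^m.$$

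Under $\Pr^*$, a doctor is never hired by a dangerous hospital. By (P1), she is not hired by a hospital with $\ell_h\le i_h$ either. So if $\sigma$ is good and $h$ hires her, she belongs to $F_h\cap Y^h$, where

$$F_h=\{\sigma\text{ is good and }\ell_h>i_h+2k_{s(h)}\}.$$

By (P1), $\Pr(F_h\cap Y^h)\le2^{1-2k_{s(h)}}$.

Every element of $Z\cap J_h$ comes from a dangerous hospital preceding $h$. On $F_h$ there are at most $\sum_{s\le s(h)}k_s/2\le k_{s(h)}$ of these. Hence, on $F_h$,

$$\mathbb E[\psi\mid\sigma,\omega|_{J_h}]\le2^{|Z\cap J_h|}\le2^{k_{s(h)}}.$$

The event $F_h$ depends only on $\sigma$. The density $\psi$ depends only on $\sigma$ and $\omega|_K$, where $K=\{x_g:g\text{ a hospital}\}$. Using (P3),

$$\begin{aligned}
{\Pr}^*(F_h\cap Y^h)&=\mathbb E[\mathbf 1_{F_h}\,\psi\,Y^h_{J_h\cup K}]\le\mathbb E[\mathbf 1_{F_h}\,\psi\,Y^h_{J_h}]+2^m\eta\\
&\le2^{k_{s(h)}}\Pr(F_h\cap Y^h)+\frac1{8m}\le\frac1{4m}.
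\end{aligned}$$

Summing over $h$ shows that, with $\Pr^*$-probability at least $1/4$, the doctor is unmatched and $\sigma$ is good. For good $\sigma$ we have $\psi\le2^{k_q}\le2^{M/2}$. The claim follows. $\square$

### Conclusion

Let $W=\sum_hu_h(\mu(h))$. Doctors matched in their first block contribute at most $2$ to $W$. A doctor matched in block $\ell\ge2$ belongs to $V_h(\mu)$ for all $a$ hospitals in her block $\ell-1$. An unmatched doctor belongs to $V_h(\mu)$ for all $a$ hospitals in her block $M$. By Claim B,

$$\sum_hu_h(V_h(\mu))\ge\frac a2(W-2)+a\,2^{M/2-2}.$$

By Claim A and the inequality $m2^M\eta\le1/8$,

$$\sum_h\mathrm{OPT}_h(V_h(\mu))\ge\frac a8(W-2)+a\,2^{M/2-4}-\frac18>\frac a8(W+1).$$

Finally, $\sum_hu_h^{\max}\le m2^M/m!\le1$ and $\log_2m\le65a$. ∎

## 6. Proof of Theorem 4

Here the hospitals propose, so their sets of available doctors shrink over time. This makes a threshold rule of the kind used in streaming submodular maximization [12] sufficient.

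For a knapsack hospital, let $s(d)$ be the largest coordinate of doctor $d$'s size vector, and let $s(T)=\sum_{d\in T}s(d)$. We use two facts:

- every feasible $T$ has $s(T)\le\rho$;
- if $s(S)<\epsilon$, then any willing doctor can feasibly be added to $S$.

For a capacity $q\ge1$, both facts hold with $s\equiv1/q$ and $\rho=\epsilon=1$.

**Algorithm.** Start with the empty matching. Each hospital keeps a number $E_h$, initially $u_h(D)$. Hospitals take turns. On its turn, with $S=\mu(h)$, hospital $h$ computes

$$\theta=\max_{d\in V_h(\mu)\setminus S}\frac{u_h(S\cup\{d\})-u_h(S)}{s(d)}.$$

An empty maximum and $0/0$ are read as $0$, and a positive number divided by $0$ is read as $\infty$. The hospital replaces $E_h$ by $\min\{E_h,u_h(S)+\rho\theta\}$. If now $u_h(S)<\epsilon E_h/(\rho+\epsilon)$, it hires a doctor attaining $\theta$, who leaves her current hospital. Stop after a full round with no hire.

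**Analysis.** Each hire moves a doctor up her list. So there are at most $nm$ hires, and the sets $V_h(\mu)$ only shrink. Submodularity gives $\mathrm{OPT}_h(V_h(\mu))\le u_h(S)+\rho\theta$. Hence $E_h\ge\mathrm{OPT}_h(V_h(\mu))$ at all times.

At a hire, $\rho\theta\ge E_h-u_h(S)$, so $\theta>E_h/(\rho+\epsilon)$. List the current members of $S$ in order of hiring. Departures only increase a member's marginal value over the earlier members, and $E_h$ only decreases. So at all times

$$u_h(S)\ge\frac{s(S)\,E_h}{\rho+\epsilon}.$$

The hiring condition therefore implies $s(S)<\epsilon$, and every hire is feasible. At termination,

$$\mathrm{OPT}_h(V_h(\mu))\le E_h\le(1+\rho/\epsilon)\,u_h(\mu(h)).\qquad∎$$

## 7. What remains open

Theorem 1 is tight up to a constant factor. Theorem 2 is an existence result, and I do not give an efficient algorithm for it. The markets in Theorem 3 have very many doctors, so they rule out a constant without showing that $\log n$ is the right order in Theorem 2. For cardinality utilities under $k$ matroids, the threshold now lies between $\lfloor\sqrt k\rfloor$ and $k$.
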